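\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\ee{\mathbf{e}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\begin{abstract}
We prove that every lattice of covolume one in $\R^{2d}$ carries an orthonormal Gabor basis whose window belongs to the modulation space $M^2_s$ for all $s<1/2$. This is the regularity of the indicator of a cube. For a general lattice only square integrable windows were known. Hence the Balian--Low breaking point of an irrational lattice, asked for by Caragea and Pfander, is never smaller than $1/2$. Our estimate is locally uniform in the lattice, and for $d\geq2$ no such estimate holds with $s>1/2$. The proof combines a Euclidean algorithm for modules over noncommutative tori with a cancellation principle in the trace norm.
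\end{abstract}

\title{Localized Orthonormal Gabor Bases on Arbitrary Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Gabor systems expand a signal by means of the translations and modulations of a single window. Such an expansion is useful to the extent that the window is concentrated both in time and in frequency, and for orthonormal bases this concentration is limited by the Balian--Low theorem. In dimension one the limit is well understood. In higher dimension most lattices admit no Zak transform, and the basic question is how much concentration can be achieved at all.

For $w=(x,\eta)\in\R^{2d}$ let $\pi(w)g(t)=e^{2\pi i\eta\cdot t}g(t-x)$. The \emph{Gabor system} with window $g\in L^2(\R^d)$ and lattice $\Lambda=L\Z^{2d}$ is
\[
\cG(g,\Lambda)=\{\pi(w)g:\ w\in\Lambda\}.
\]
It can be an orthonormal basis only if the covolume $|\det L|$ equals $1$. We measure concentration by the \emph{modulation spaces} $M^2_s$, $s\geq0$, with norm
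\[
\|g\|_{M^2_s}^2=\int_{\R^d}(1+|t|)^{2s}\big(|g(t)|^2+|\hat g(t)|^2\big)\,dt.
\]
At covolume one no Gabor frame has a window in $M^2_1$. For arbitrary lattices this follows from \cite{GHHK,LPV}, as observed in \cite{CP}. For $\Z^{2d}$ the indicator of the unit cube gives an orthonormal basis with window in $M^2_s$ for all $s<1/2$, and better windows reach every $s<1$ \cite{BCGP}.

Caragea and Pfander \cite{CP} recently determined the modulation spaces that contain a frame window for a given lattice. Their classification covers the symplectically rational lattices, on which the symplectic form takes rational values. It also covers the irrational lattices of covolume less than one, which admit smooth windows by \cite{JL,ETV}. The irrational lattices of covolume one are left open in \cite[Question 1.9]{CP}; for $d\geq2$, almost every lattice of covolume one is of this kind. In particular they ask, already for $d=2$, for the breaking point
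\[
b(\Lambda)=\sup\{s:\ \cG(g,\Lambda)\text{ is a frame for some }g\in M^2_s\}\in[0,1].
\]
The existence results available in this case give no joint localization. Bekka \cite{Bekka} obtained a window in $L^2$ for every lattice by a dimension argument. For separable lattices, Han and Wang \cite{HW} used the indicator of a common fundamental domain of two lattices in $\R^d$. Grepstad and Kolountzakis \cite{GK} showed that this measurable set can be taken bounded, which gives decay in time but not in frequency. To our knowledge, it was not known whether $b(\Lambda)$ is always positive.

Our main result is the following (see Theorem \ref{main} for a more precise version).

\vskip0.3truecm
\textbf{Theorem 1.} \emph{Let $d\geq1$ and $|\det L|=1$. There exists a window $g$, belonging to $M^2_s$ for every $s<1/2$, such that $\cG(g,L\Z^{2d})$ is an orthonormal basis of $L^2(\R^d)$. Each of the norms $\|g\|_{M^2_s}$ stays bounded when $L$ varies in a compact set.}
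\vskip0.3truecm

Thus $b(\Lambda)\geq1/2$ in every dimension, with no separability or Diophantine assumption. As a complement we check that the exponent in this statement cannot be raised (Proposition \ref{sharp}): if $d\geq 2$ and $s>1/2$, no bounded subset of $M^2_s$ contains such a window for all the lattices close to $\Z^{2d}$. So $1/2$ is the exact threshold for estimates that hold uniformly in the lattice. We do not compute $b(\Lambda)$ for individual lattices, and we leave the endpoint $s=1/2$ open.

Let us describe the proof. An orthonormal Gabor basis is the same as a unitary map from $F=\ell^2(\Lambda)$ onto $E=L^2(\R^d)$ that commutes with the twisted action of $\Lambda$. Its window is localized when this map almost commutes with small translations of phase space. At each dyadic scale $R$ we rewrite the formal difference $E-F$ as a combination of modules of total dimension $O(R^{-2})$. A change of scale requires a bounded number of explicit equivalences, which are dictated by lattice reduction. These equivalences add the same auxiliary modules to both sides. We remove them at the end, with no loss of regularity.

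Several ingredients come from earlier work. The modules are the Heisenberg modules with constant curvature of Connes and Rieffel \cite{Connes,Rieffel88}, whose relation to the Balian--Low theorem is discussed in \cite{Luef}. The formula for their Chern character goes back to Elliott \cite{Elliott}, and its spinor interpretation to \cite{Schwarz,RS}. The reduction procedure is modelled on those of Hermite and of \cite{LLL}. The cancellation uses the characteristic function of a unitary colligation \cite{NF}. Our contribution is a set of trace norm estimates for these constructions that do not depend on the arithmetic of the lattice.

Section 2 contains the preliminaries, and Section 3 the cancellation principle. In Sections 4 and 5 we construct the elementary equivalences and the reduction procedure. Theorem 1 is proved in Section 6. Finally, Section 7 deals with the optimality of the exponent.

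\vspace{5mm}
\textbf{Notation.} We set $n=2d$ and $\ee(t)=e^{2\pi it}$. The vectors $e_j$ form the standard basis, and $\hat g(\eta)=\int g(t)\ee(-t\cdot\eta)\,dt$. We write $A\lesssim B$ when $A\leq CB$ for a suitable constant $C$.

\section{Gabor Systems and Twisted Modules}

\subsection{Time-frequency shifts}
The symmetric shifts $\rho(x,\eta)=\ee(-x\cdot\eta/2)\pi(x,\eta)$ satisfy
\[
\rho(w)\rho(w')=\ee(\sigma(w,w')/2)\rho(w+w'),\qquad \sigma(w,w')=\eta\cdot x'-\eta'\cdot x.
\]
We shall estimate windows through the quantity
\[
Q(g)=\sum_{j=1}^{n}\int_0^1\frac{\|\rho(\tau e_j)g-g\|^2}{\tau^2\log^3(2/\tau)}\,d\tau .
\]
If $|t_j|\geq1$, then $|\ee(\tau t_j)-1|\geq1$ for $1/4\leq\tau|t_j|\leq1/2$. We use this for the largest coordinate of $t$, and argue in the same way on the Fourier side. This gives
\begin{equation}\label{Qw}
\int_{\R^d}\frac{1+|t|}{\log^3(2+|t|)}\big(|g(t)|^2+|\hat g(t)|^2\big)\,dt\lesssim \|g\|^2+Q(g).
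\end{equation}
By the Kolmogorov--Riesz criterion, a set on which the left-hand side is bounded is relatively compact in $L^2$.

\subsection{Modules and dimension}
Let $\theta$ be a real skew-symmetric $n\times n$ matrix. On $F=\ell^2(\Z^n)$ consider the unitaries
\[
U_m\delta_{m'}=\ee(m\cdot\theta m'/2)\,\delta_{m+m'},\qquad m,m'\in\Z^n.
\]
They generate a von Neumann algebra $\cA_\theta$, with trace $a\mapsto\la a\delta_0,\delta_0\ra$. A \emph{module} is a Hilbert space $H$ with a normal representation of $\cA_\theta$ of finite Murray--von Neumann dimension $\dim H$. An \emph{intertwiner} is a bounded operator between modules that commutes with every $U_m$.

We refer to \cite{AP} for the following facts. The intertwiners of $H$ into itself carry a faithful normal trace with $\Tr 1=\dim H$. One has $\Tr(u^*u)=\Tr(uu^*)$ for intertwiners between different modules, and the norms $\|u\|_p=(\Tr|u|^p)^{1/p}$ satisfy H\"older's inequality. If $u:F\to H$ is an intertwiner, then
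\begin{equation}\label{tr}
\|u\|_2=\|u\delta_0\|.
\end{equation}

For $L\in GL(n,\R)$ define $\theta_L$ by $m\cdot\theta_Lm'=\sigma(Lm,Lm')$. Then $E=L^2(\R^d)$, with $U_m=\rho(Lm)$, is a module over $\cA_{\theta_L}$, and by \cite{Rieffel88,Bekka}
\begin{equation}\label{dimE}
\dim E=|\det L|.
\end{equation}

We call $\theta$ \emph{generic} if its entries above the diagonal are algebraically independent over $\Q$. The map $L\mapsto\theta_L$ is a submersion, so $\theta_L$ is generic for almost every $L$. For generic $\theta$ the condition $\theta m\in\Z^n$ forces $m=0$, and $\cA_\theta$ is a factor. In that case any two non-zero modules are joined by a non-zero intertwiner, and $\Tr$ is invariant under the automorphisms of the commutant. \emph{Up to and including Proposition \ref{onemove}, $\theta$ is assumed to be generic.}

\subsection{Homogeneous modules}
A module is \emph{homogeneous} if it is equipped with a strongly continuous family of unitaries $V(z)$, $z\in\R^n$, such that
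\begin{equation}\label{V}
\begin{split}
V(z)U_mV(z)^*&=\ee(z\cdot m)U_m,\\
V(z)V(z')&=\ee(z\cdot\Omega z'/2)V(z+z').
\end{split}
\end{equation}
Here $\Omega$ is a real skew-symmetric matrix, the \emph{curvature}. The module $F$ is homogeneous, with $V(z)\delta_m=\ee(z\cdot m)\delta_m$ and $\Omega=0$. If $\theta=\theta_L$, so is $E$, with
\begin{equation}\label{VE}
V(z)=\rho(-L\theta^{-1}z),\qquad \Omega=-\theta^{-1}.
\end{equation}
On a finite direct sum of homogeneous modules we let $V(z)$ act diagonally. If $u$ is an intertwiner between two such sums, so is
\[
\alpha_zu=V(z)\,u\,V(z)^*.
\]

A \emph{virtual module} is an element of the free abelian group generated by the isomorphism classes $[H]$ of non-zero homogeneous modules. Isomorphisms are required to respect both $U$ and $V$. We say that a virtual module $\Xi$ is \emph{controlled by} a function $a(z)$ if one can write $\Xi=\sum_i[H_i]-\sum_j[H_j']$ and find a unitary intertwiner $u:\bigoplus H_i\to\bigoplus H_j'$ with
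\[
\|\alpha_zu-u\|_1\leq a(z),\qquad z\in\R^n.
\]
The same module may occur in both sums. Taking adjoints and direct sums, we see that if $\Xi$ and $\Xi'$ are controlled by $a$ and $a'$, then $\Xi\pm\Xi'$ is controlled by $a+a'$. Note also that $\|\alpha_zu-u\|_1\leq2\sum_i\dim H_i$ always holds.

Next we introduce the lattice
\[
\Gamma=\{(m,\xi):\ m\in\Z^n,\ \xi-\theta m\in\Z^n\}\subset\R^{2n},
\]
with the symmetric form $(\gamma|\gamma')=m\cdot\xi'+m'\cdot\xi$, which takes integer values on $\Gamma$. On a homogeneous module, each $\gamma=(m,\xi)\in\Gamma$ defines the unitary $W_\gamma=V(\xi)U_m$. It follows from \eqref{V} that $W_\gamma$ is an intertwiner and that
\begin{equation}\label{W}
\alpha_zW_\gamma=\ee(z\cdot\lambda(\gamma))W_\gamma,\qquad W_\gamma W_{\gamma'}=\ee(\xi\cdot\lambda(\gamma'))W_{\gamma'}W_\gamma,
\end{equation}
where
\[
\lambda(\gamma)=m+\Omega\xi .
\]

\subsection{The Chern character}
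Let $S=\bigwedge\R^n$, and let $\psi_k$ denote the part of degree $k$ of $\psi\in S$. A vector $\gamma=(m,\xi)$ acts on $S$ by $\gamma\psi=m\wedge\psi+\iota_\xi\psi$, where $\iota_\xi$ is contraction. Then
\[
\gamma\gamma'+\gamma'\gamma=(\gamma|\gamma').
\]
We regard a skew-symmetric matrix $\Omega$ as the element of $\bigwedge^2\R^n$ with $\iota_\xi\Omega=\Omega\xi$. For a homogeneous module we put
\[
\ch H=(\dim H)\exp\Omega\in S,
\]
and we extend $\ch$ additively to virtual modules. A \emph{representative} of $\psi\in S$ is a virtual module of the form $\pm[H]$ or $0$ whose character is $\psi$. The definitions give
\begin{equation}\label{cl}
\begin{split}
\gamma\ch H&=\lambda(\gamma)\wedge\ch H,\\
\gamma\gamma'\ch H&=\big(\xi\cdot\lambda(\gamma')+\lambda(\gamma)\wedge\lambda(\gamma')\big)\wedge\ch H.
\end{split}
\end{equation}

A \emph{hyperbolic basis} is a basis $b=(b_{\pm1},\dots,b_{\pm n})$ of $\Gamma$ such that $(b_i|b_j)=\delta_{i,-j}$. An example is
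\begin{equation}\label{b0}
b_j=(0,e_j),\qquad b_{-j}=(e_j,\theta e_j),\qquad j=1,\dots,n.
\end{equation}
The letter $J$ will denote a set of indices containing exactly one element of each pair $\{j,-j\}$. Let $S_J(b)$ be the joint kernel in $S$ of the $b_j$, $j\in J$.

The operators $b_jb_{-j}$ are commuting idempotents, and $b_jb_{-j}+b_{-j}b_j=1$. Hence $S=\bigoplus_JS_J(b)$, with projections
\begin{equation}\label{Pi}
\Pi_J=\prod_{j\in J}b_jb_{-j}.
\end{equation}
The invertible operators $b_j+b_{-j}$ permute these $2^n$ subspaces transitively, so each of them is a line. Moreover $b_j$ is injective on $S_J(b)$ when $j\notin J$.

\begin{lemma}\label{nonzero}
If $\psi\in S_J(b)$ is non-zero and has only components of even degree, then $\psi_0\neq0$.
\end{lemma}
\begin{proof}
The operator $D=\frac12\sum\theta_{ij}\iota_{e_i}\iota_{e_j}$ satisfies
\[
e^D(m\wedge\,+\,\iota_k)e^{-D}=m\wedge\,+\,\iota_{k+\theta m}.
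\]
So $e^{-D}S_J(b)$ is the joint kernel of a family of integer matrices. We may therefore assume that $\psi=e^D\phi$, where $\phi\neq0$ is even and has rational coefficients. Then $\psi_0$ is a non-trivial rational combination of the Pfaffians of the principal submatrices of $\theta$ of even order, the empty one being $1$. These polynomials are linearly independent, and $\theta$ is generic.
\end{proof}

\section{Cancellation of common summands}

In this section we show how to remove a summand that appears on both sides of a unitary equivalence. The main point is that estimate \eqref{c2} below does not depend on the summand.

Let $u=(u_{ij})_{i,j=1,2}:H\oplus G\to H'\oplus G$ be a unitary intertwiner. Its characteristic function is
\[
\Theta_u(\zeta)=u_{11}+\zeta u_{12}(1-\zeta u_{22})^{-1}u_{21}:H\to H',\qquad|\zeta|<1.
\]
We fix $0<r<1$ and denote by $\Av$ the mean value over the circle $|\zeta|=r$.

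\begin{proposition}\label{cancel}
The intertwiner $\Theta_u(\zeta)$ is a contraction, and
\begin{equation}\label{c1}
\Av\Tr(1-\Theta_u^*\Theta_u)\leq(1-r^2)\dim G.
\end{equation}
If $u'$ is another unitary intertwiner between the same modules, then
\begin{equation}\label{c2}
\Av\|\Theta_{u'}-\Theta_u\|_1\leq\|u'-u\|_1.
\end{equation}
\end{proposition}
\begin{proof}
Set $Y=(1-\zeta u_{22})^{-1}u_{21}$ and $Y'=u_{12}'(1-\zeta u_{22}')^{-1}$, and let
\[
\mathcal R=\begin{pmatrix}1\\ \zeta Y\end{pmatrix},\qquad \mathcal L=\begin{pmatrix}1&\zeta Y'\end{pmatrix}.
\]
Then
\begin{equation}\label{LR}
u\mathcal R=\begin{pmatrix}\Theta_u\\ Y\end{pmatrix},\qquad \mathcal Lu'=\begin{pmatrix}\Theta_{u'}&Y'\end{pmatrix}.
\end{equation}
Since $u$ is an isometry, the first identity gives $1-\Theta_u^*\Theta_u=(1-r^2)Y^*Y\geq0$. Since $u_{21}u_{21}^*=1-u_{22}u_{22}^*$, we also have
\[
\Av YY^*=\sum_{k\geq0}r^{2k}u_{22}^k(1-u_{22}u_{22}^*)(u_{22}^*)^k\leq1.
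\]
This proves \eqref{c1}. The off-diagonal entries of $\mathcal R\mathcal R^*$ have mean zero, so that $\Av\mathcal R\mathcal R^*\leq1$. In the same way $\Av\mathcal L^*\mathcal L\leq1$.

Put $x=u'-u$. By \eqref{LR},
\[
\mathcal Lx\mathcal R=(\Theta_{u'}+\zeta Y'Y)-(\Theta_u+\zeta Y'Y)=\Theta_{u'}-\Theta_u.
\]
Write $x=|x^*|^{1/2}v|x|^{1/2}$, with $v$ a partial isometry. The inequalities of H\"older and Cauchy--Schwarz give
\[
\Av\|\mathcal Lx\mathcal R\|_1\leq\big(\Av\Tr(|x^*|\mathcal L^*\mathcal L)\big)^{1/2}\big(\Av\Tr(|x|\mathcal R\mathcal R^*)\big)^{1/2}\leq\|x\|_1 .
\]
This proves \eqref{c2}.
\end{proof}

\section{Equivalences between homogeneous modules}

We need two kinds of equivalences. The first one compares modules with the same curvature.

\begin{lemma}\label{same}
Let $\Xi=\sum_i\pm[H_i]$, where all the characters $\ch H_i$ lie on one line $S_J(b)$. In particular the $H_i$ have the same curvature.

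\noindent{\rm (i)} The element $\ch\Xi$ has a representative.

\noindent{\rm (ii)} If $\ch\Xi=0$, then $\Xi$ is controlled by
\[
C\Big(\sum_i\dim H_i\Big)\min\Big\{1,\ |z|\sum_{j\in J}|\lambda(b_{-j})|\Big\},
\]
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $H$ and $H'$ be the direct sums of the positive and of the negative terms. They are homogeneous, with the same curvature $\Omega$. Write $b_j=(m_j,\xi_j)$. By \eqref{cl} we have $\lambda(b_j)=0$ for $j\in J$, that is, $\Omega\xi_j=-m_j$. Consequently
\begin{equation}\label{dual}
\xi_i\cdot\lambda(b_{-j})=(b_i|b_{-j})=\delta_{ij},\qquad i,j\in J.
\end{equation}
By \eqref{W}, the unitaries $W_{b_j}$, $j\in J$, commute with $U$, with $V$ and with each other. Write $W_{b_j}=\ee(h_j)$ with $0\leq h_j<1$, by the Borel functional calculus. On both $H$ and $H'$ set
\[
V^\circ(z)=\ee\Big(-\sum_{j\in J}\big(z\cdot\lambda(b_{-j})\big)h_j\Big)V(z).
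\]
This family again satisfies \eqref{V}, and $V^\circ(\xi_j)U_{m_j}=1$ for $j\in J$ by \eqref{dual}. We define $\alpha^\circ$ and $W^\circ_\gamma$ by means of $V^\circ$.

Suppose that $H$ and $H'$ are non-zero. Since their curvatures agree, $\alpha^\circ$ is an action of the group $\R^n$ on the intertwiners from $H$ to $H'$. It is trivial on the lattice spanned by the $\xi_j$, $j\in J$. By \eqref{dual}, the dual lattice is spanned by the $\lambda(b_{-j})$. A non-zero intertwiner has a non-zero Fourier coefficient $v$ for this periodic action, and then $\alpha^\circ_zv=\ee(z\cdot\lambda(\gamma))v$ for some $\gamma\in\Gamma$. Hence $v(W_\gamma^\circ)^*$ commutes with $U$ and $V^\circ$, and so does the partial isometry in its polar decomposition.

Now choose a maximal partial isometry $u:H\to H'$ commuting with $U$ and $V^\circ$. Either its kernel or its cokernel is zero, for otherwise the above argument would apply to them. The other one, equipped with $V^\circ$, is homogeneous with curvature $\Omega$ and dimension $|\dim H-\dim H'|$. This proves (i).

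If $\ch\Xi=0$, then $u$ is unitary and $\alpha_z^\circ u=u$. Since
\[
\|V(z)-V^\circ(z)\|\leq2\pi|z|\sum_{j\in J}|\lambda(b_{-j})|,
\]
we obtain (ii).
\end{proof}

The second kind of equivalence changes the curvature. It comes from cutting an interval into two pieces.

\begin{lemma}\label{pencil}
Let $H$ be homogeneous and $\gamma_i=(m_i,\xi_i)\in\Gamma$, $i=1,2$. Put $\lambda_i=\lambda(\gamma_i)$, and assume $\lambda_1\neq0$. For every non-zero $t\in\xi_1\cdot\lambda_2+\Z$, the element
\[
(t+\lambda_1\wedge\lambda_2)\wedge\ch H
\]
has a representative $\Upsilon_t$. If $t$ and $t'=t+q$ are two such numbers, there is a representative $\Upsilon^\flat$ of $q\ch H$ such that $\Upsilon_{t'}-\Upsilon_t-\Upsilon^\flat$ is controlled by
\begin{equation}\label{pc}
C(\dim H)\min\big\{|t|+|t'|,\ |q|(|\lambda_1|+|\lambda_2|)|z|\big\},
\end{equation}
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
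We first unwind the spectrum of $W_{\gamma_1}$. Write $W_{\gamma_1}=\ee(h)$ with $0\leq h<1$. On $\tilde H=H\otimes\ell^2(\Z)$ let $U_m$ act on the first factor, and define a self-adjoint operator $X$ and a unitary $\Sigma$ by
\[
X(f\otimes\delta_k)=(h+k)f\otimes\delta_k,\qquad \Sigma(f\otimes\delta_k)=f\otimes\delta_{k+1}.
\]
Let $P_I$ be the spectral projection of $X$ for the set $I$. It is an intertwiner. The trace is invariant under $\alpha_z$ and $\lambda_1\neq0$, so \eqref{W} implies $\Tr W_{\gamma_1}^k=0$ for $k\neq0$. Hence, for bounded $I$,
\begin{equation}\label{leb}
\dim P_I\tilde H=|I|\dim H.
\end{equation}
Suppose that $a\in\R$ and that $T$ is a unitary on $H$ with $T^*W_{\gamma_1}T=\ee(a)W_{\gamma_1}$. Then $T^*hT=h+a-\lfloor h+a\rfloor$. It follows that the lift $T^{(a)}=(T\otimes1)\Sigma^{\lfloor h+a\rfloor}$ satisfies
\[
(T^{(a)})^*XT^{(a)}=X+a,\qquad T_1^{(a_1)}T_2^{(a_2)}=(T_1T_2)^{(a_1+a_2)}.
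\]

Next we construct the modules. Put $y_i=z\cdot\lambda_i$. In view of \eqref{W} we may define
\[
Z=W_{\gamma_2}^{(t)},\qquad \tilde V(z)=V(z)^{(-y_1)},\qquad V_t(z)=\ee\Big(-\frac{y_2}{t}\Big(X+\frac{y_1}2\Big)\Big)\tilde V(z).
\]
We have $\tilde V(z)Z=\ee(y_2)Z\tilde V(z)$ and $\ee(cX)Z=\ee(ct)Z\ee(cX)$. Therefore $V_t(z)$ commutes with $Z$. The family $V_t$ satisfies the first relation in \eqref{V}. From $\tilde V(z)X\tilde V(z)^*=X+y_1$ we get, with $y_i'=z'\cdot\lambda_i$,
\[
V_t(z)V_t(z')=\ee\Big(\frac{z\cdot\Omega z'}2+\frac{y_2y_1'-y_1y_2'}{2t}\Big)V_t(z+z').
\]
This is the second relation in \eqref{V}, with curvature $\Omega+\lambda_1\wedge\lambda_2/t$.

Let $I$ be the interval with endpoints $0$ and $t$, and let $H_t=P_I\tilde H$. The projections $Z^{-k}P_IZ^k$, $k\in\Z$, add up to $1$. Hence the map
\[
T\longmapsto\overline T=\sum_{k\in\Z}P_IZ^kTP_I
\]
is a homomorphism from the group of unitaries that commute with $Z$ and shift $X$ by a constant into the unitary group of $H_t$. The family $\overline{V_t(z)}$ is strongly continuous, because $X$ has no eigenvalues. It makes $H_t$ a homogeneous module of dimension $|t|\dim H$, and we take $\Upsilon_t=\sgn(t)[H_t]$.

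To prove the last assertion we may suppose that $q\geq1$. We repeat the construction with $Z$, $V_t$ and $I$ replaced by $\Sigma^q$, $\tilde V$ and $[t,t')$. This makes $H^\flat=P_{[t,t')}\tilde H$ a homogeneous module with curvature $\Omega$, and $\Upsilon^\flat=[H^\flat]$ represents $q\ch H$. As modules over $\cA_\theta$,
\[
\begin{array}{ll}
H_{t'}=H_t\oplus H^\flat&\text{ if }0<t,\\
H_t=H_{t'}\oplus H^\flat&\text{ if }t'<0,\\
H^\flat=H_t\oplus H_{t'}&\text{ if }t<0<t'.
\end{array}
\]
Let $u$ be the identity map between the two sides.

The points $0,t,t'$ determine two adjacent intervals. Let $I_0$ be the set of their points within distance $|y_1|$ of $\{0,t,t'\}$. By \eqref{leb},
\[
\|(\alpha_zu-u)P_{I_0}\|_1\leq12|y_1|\dim H.
\]
Outside $I_0$ only the terms with $k=0$ contribute to the operators $\overline T$. There $\alpha_zu$ acts as $\ee(\beta y_2(X+y_1/2))$, where $\beta$ is constant on each of the two intervals, and $x+y_1/2$ lies in the same interval as the spectral parameter $x$.

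Suppose that $0<t$. On $[0,t)$ we have $|\beta|=1/t-1/t'$, so $|\beta x|\leq q/t'$. On $[t,t')$ we have $|\beta|=1/t'$, so $|\beta x|\leq1$. In both cases the length of the interval times the supremum of $|\beta x|$ is at most $q$. The case $t'<0$ is symmetric. If $t<0<t'$, then $|\beta x|\leq1$ on both intervals, and their total length is $q$. In all cases
\[
\|\alpha_zu-u\|_1\leq(12|y_1|+4\pi q|y_2|)\dim H.
\]
Together with the bound by twice the dimension, this gives \eqref{pc}.
\end{proof}

\section{Reduction of hyperbolic bases}

Let $b$ be a hyperbolic basis, $i\neq\pm j$ and $q\in\Z$. Replacing $b_i$ and $b_{-j}$ by
\begin{equation}\label{move}
b_i'=b_i+qb_j,\qquad b_{-j}'=b_{-j}-qb_{-i}
\end{equation}
gives a new hyperbolic basis. We call this operation a \emph{move}.

In this section $\Gamma$ is any lattice of rank $2n$ with a symmetric form that admits a hyperbolic basis, and $n$ may be odd. We fix a Euclidean norm on $\Gamma\otimes\R$ which is \emph{self-dual}, in the sense that
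\[
\|v\|=\sup_{\|w\|=1}|(v|w)|.
\]
Then $\|b_i\|\|b_{-i}\|\geq1$. We say that $b$ is \emph{$K$-reduced} if $\|b_i\|\|b_{-i}\|\leq K$ for every $i$.

\begin{lemma}\label{reduce}
There is a constant $K_n$, depending only on $n$, with the following property. Every $K$-reduced basis can be transformed into a $K_n$-reduced one by at most $C$ moves, in such a way that all the intermediate bases are $C$-reduced. Here $C$ depends only on $n$ and $K$.
\end{lemma}
\begin{proof}
Call the move \eqref{move} \emph{$M$-bounded} if $|q|\|b_j\|\leq M\|b_i\|$. If $b$ is $K$-reduced, this implies $|q|\|b_{-i}\|\leq KM\|b_{-j}\|$, and so the new basis is $K(1+KM)$-reduced. Conversely, a move between two $K$-reduced bases is $K^2$-bounded, because
\[
|q|=|(b_i'|b_{-j})|\leq\|b_i'\|\|b_{-j}\|\leq\frac{K}{\|b_{-i}\|}\,\frac K{\|b_j\|}\leq K^2\frac{\|b_i\|}{\|b_j\|}.
\]
It is therefore enough to use a bounded number of moves, each of which is bounded in terms of the reduction constant $K'$ of the current basis. We argue by induction on $n$, the case $n=0$ being empty.

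Let $v$ be a shortest non-zero isotropic vector of $\Gamma$. Write $v=\sum c_ib_i$, with $c_i=(v|b_{-i})$. Then $|c_i|\|b_i\|\leq K'\|v\|$. Also $\|b_i\|\geq\|v\|$, since $b_i$ is isotropic. It follows that $|c_i|\leq K'$, and that a move with $q=\pm1$ and $c_ic_j\neq0$ is $K'$-bounded. Such a move replaces $c_j$ by $c_j-qc_i$ and $c_{-i}$ by $c_{-i}+qc_{-j}$.

With these moves we run the subtractive Euclidean algorithm on $c_1,\dots,c_n$, until at most one of them is non-zero. Since $\sum_{i>0}c_ic_{-i}=0$, the support of $c$ then contains no pair of opposite indices. A second run, on this support, leaves a single coordinate. It equals $\pm1$, because $v$ is primitive. The number of moves is bounded, and after relabelling we may assume that $b_1=v$.

The quotient norm on $v^\perp/\R v$, where $\perp$ refers to the form $(\cdot|\cdot)$, is again self-dual. The images $\bar b_k$, $k\neq\pm1$, form a hyperbolic basis of the quotient lattice, and
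\[
\|b_k\|\geq\|\bar b_k\|\geq\frac1{\|\bar b_{-k}\|}\geq\frac{\|b_k\|}{K'}.
\]
By induction, a bounded number of bounded moves makes $\bar b$ a $K_{n-1}$-reduced basis. We perform the same moves on $b$. They are bounded there too, by the last inequalities.

Next, for each $k\neq\pm1$, we add to $b_k$ a multiple of $b_1$ so as to achieve $\|b_k\|\leq\|\bar b_k\|+\|v\|/2$. Such a move changes only $b_k$ and $b_{-1}$. Since $\|b_k\|\geq\|v\|$, the new vector satisfies $\|b_k\|\leq2\|\bar b_k\|$. Hence the move is $3$-bounded, and at the end
\begin{equation}\label{mid}
\|b_k\|\|b_{-k}\|\leq4K_{n-1},\qquad k\neq\pm1.
\end{equation}

It remains to estimate $b_{-1}$. Define a symmetric operator $\mathcal J$ by $(x|y)=\la\mathcal Jx,y\ra$. By self-duality it is an isometry, so $\mathcal J^2=1$. The vector $w=\mathcal Jv/\|v\|^2$ is then isotropic, with $(w|v)=1$ and $\|w\|=1/\|v\|$. We expand it as
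\[
w=b_{-1}+a_1b_1+\sum_{k\neq\pm1}a_kb_k,\qquad |a_k|\leq\|w\|\|b_{-k}\|.
\]
Isotropy gives $2a_1=-\sum_{k\neq\pm1}a_ka_{-k}$. By \eqref{mid}, each term $a_kb_k$, including $a_1b_1$, has norm at most $4nK_{n-1}\|w\|$. Thus $\|b_1\|\|b_{-1}\|$ is bounded by a constant depending only on $n$.
\end{proof}

\section{Existence of localized orthonormal bases}

For $R\geq1$ we equip $\R^{2n}$ and $S$ with the norms
\[
\|(m,\xi)\|_R^2=R^{-2}|m|^2+R^2|\xi|^2,\qquad \|\psi\|_R^2=\sum_kR^{-2k}|\psi_k|^2.
\]
The first one is self-dual, and
\begin{equation}\label{op}
\|\gamma\psi\|_R\leq\sqrt2\,\|\gamma\|_R\|\psi\|_R.
\end{equation}
Every non-zero $\gamma\in\Gamma$ satisfies $\|\gamma\|_R\geq1/R$. Indeed, either $m\neq0$, or $m=0$ and $\xi\in\Z^n\setminus\{0\}$. This is the only quantitative information on $\Gamma$ that we use. It shows that the vectors of a $K$-reduced basis have norm at most $KR$. For such a basis and any homogeneous module $H$, the parts of degree $0$ of $\ch H$ and of degree $1$ of $b_i\ch H$ give, by \eqref{cl} and \eqref{op},
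\begin{equation}\label{key}
\dim H\leq\|\ch H\|_R,\qquad (\dim H)|\lambda(b_i)|\leq\sqrt2KR^2\|\ch H\|_R.
\end{equation}

Let $\kappa\in S$ be even. We say that a virtual module is a \emph{model of $\kappa$ in the basis $b$} if it has the form $\sum_J\Xi_J$, where $\Xi_J$ is a representative of $\kappa_J=\Pi_J\kappa$. If $b$ is $K$-reduced, \eqref{Pi} and \eqref{op} yield
\begin{equation}\label{comp}
\|\kappa_J\|_R\leq(2K)^n\|\kappa\|_R.
\end{equation}

\begin{proposition}\label{onemove}
Assume that $\|\kappa\|_R\leq AR^{-2}$. Let $b$ and $b'$ be $K$-reduced for $\|\cdot\|_R$ and related by a move. For every model $\Xi$ of $\kappa$ in the basis $b$, there is a model $\Xi'$ of $\kappa$ in the basis $b'$ such that $\Xi-\Xi'$ is controlled by
\begin{equation}\label{cost}
C\min\{|z|,R^{-2}\},
\end{equation}
where $C$ depends only on $n$, $K$ and $A$.
\end{proposition}
\begin{proof}
Let the move be \eqref{move}, with $q\neq0$. The line $S_J$ changes only if $i,-j\in J$. For such a set $J$, let $J^*$ be obtained by replacing $i,-j$ with $-i,j$, and put
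\[
\phi=b_jb_{-i}\kappa_J\in S_{J^*}(b).
\]
The anticommutation relations give
\[
b_i\phi=-b_j\kappa_J,\qquad b_{-j}\phi=b_{-i}\kappa_J,\qquad b_ib_{-j}\phi=\kappa_J.
\]
Hence $\kappa_J+q\phi\in S_J(b')$. The components of $\kappa$ in the new basis are therefore
\[
\kappa_J'=\kappa_J+q\phi=(b_ib_{-j}+q)\phi,\qquad \kappa'_{J^*}=\kappa_{J^*}-q\phi,
\]
and those outside the pairs $(J,J^*)$ do not change. It suffices to treat one pair, and we may assume that $\kappa_J\neq0$. Then $\phi$ and $\kappa_J'$ are non-zero too. By Lemma \ref{nonzero}, all three elements have a non-zero part of degree $0$.

We apply Lemma \ref{pencil} to the module underlying $\Xi_J$, with $(\gamma_1,\gamma_2)=(b_j,b_{-i})$ and $t=\xi_1\cdot\lambda_2$. Here $\lambda_1\neq0$ because $j\notin J$, and $t\neq0$ because $\phi_0\neq0$. By \eqref{cl} we obtain a representative $\pm[H]$ of $\phi$.

We apply Lemma \ref{pencil} again, now to $H$, with $(\gamma_1,\gamma_2)=(b_i,b_{-j})$, $t=\xi_1\cdot\lambda_2$ and $t'=t+q$. Its assumptions hold for the same reasons. After a common change of sign, if necessary, we obtain representatives $\Upsilon$, $\Upsilon'$ and $\Upsilon^\flat$ of $\kappa_J$, $\kappa_J'$ and $q\phi$.

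Set $\Xi_J'=\Upsilon'$. By Lemma \ref{same}(i), the element $\kappa'_{J^*}=\ch(\Xi_{J^*}-\Upsilon^\flat)$ has a representative $\Xi'_{J^*}$. The contribution of our pair to $\Xi-\Xi'$ is
\[
(\Xi_J-\Upsilon)-(\Upsilon'-\Upsilon-\Upsilon^\flat)+(\Xi_{J^*}-\Upsilon^\flat-\Xi'_{J^*}).
\]
The first and third terms are controlled by Lemma \ref{same}(ii), and the second one by \eqref{pc}.

By \eqref{comp}, applied to both bases, the elements $\kappa_J$, $\kappa_J'$, $\kappa_{J^*}$, $\kappa'_{J^*}$ and $q\phi=\kappa_J'-\kappa_J$ have norm $O(R^{-2})$. By \eqref{key}, the modules that represent them have dimension $O(R^{-2})$, and for each of them the product of the dimension with any $|\lambda(b_k)|$ is $O(1)$. For $\Upsilon^\flat$ this product is the quantity $|q|(\dim H)|\lambda(b_k)|$ that appears in \eqref{pc}. This proves \eqref{cost}.
\end{proof}

We are now ready for the main result.

\begin{theorem}\label{main}
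Let $\mathcal K$ be a compact set of real $2d\times2d$ matrices with determinant $\pm1$. There is a constant $C$ such that, for every $L_0\in\mathcal K$, there is an orthonormal basis $\cG(g,L_0\Z^{2d})$ of $L^2(\R^d)$ with
\begin{equation}\label{final}
\int_{\R^d}\frac{1+|t|}{\log^3(2+|t|)}\big(|g(t)|^2+|\hat g(t)|^2\big)\,dt\leq C.
\end{equation}
\end{theorem}
\begin{proof}
All constants below depend only on $d$ and $\mathcal K$. For a large integer $k$ choose $L=L_k$ such that $\theta=\theta_L$ is generic and
\[
\|L-L_0\|\leq4^{-k},\qquad \big||\det L|-1\big|\leq4^{-k}.
\]
By \eqref{dimE} and \eqref{VE},
\[
\kappa:=\ch E-\ch F=|\det L|\exp(-\theta^{-1})-1.
\]
The part of degree $0$ is at most $4^{-k}$ in modulus. The other parts are bounded and have degree at least $2$. Therefore
\[
\|\kappa\|_R\lesssim R^{-2},\qquad 1\leq R\leq2^k.
\]

In the basis \eqref{b0}, $\ch F$ is annihilated by $b_1,\dots,b_n$, and $\ch E$ by $b_{-1},\dots,b_{-n}$. So $[E]-[F]$ is a model of $\kappa$ in this basis, which is $C$-reduced for $R=1$. We apply Lemma \ref{reduce} successively for $R=1,2,4,\dots,2^k$. A basis that is $K_n$-reduced for $\|\cdot\|_R$ is $4K_n$-reduced for $\|\cdot\|_{2R}$, so the constants do not grow from one scale to the next. At every move we change the model by Proposition \ref{onemove}.

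We arrive at a model $\Xi$ such that $[E]-[F]-\Xi$ is controlled by
\[
a(z)=C\sum_{j\geq0}\min\{|z|,4^{-j}\}\lesssim|z|\log(2+1/|z|).
\]
Let $P$ and $P'$ be the direct sums of the positive and of the negative terms of $\Xi$. By \eqref{key} and \eqref{comp}, they have dimension $O(4^{-k})$. By the definition of control, after adding common summands if necessary, there are a finite sum $G$ of homogeneous modules and a unitary intertwiner
\[
u:F\oplus P\oplus G\longrightarrow E\oplus P'\oplus G,\qquad \|\alpha_zu-u\|_1\leq a(z).
\]

We now remove $G$. Choose $r<1$ with $(1-r^2)\dim G\leq4^{-k}$. For $|\zeta|=r$ let $v_\zeta:F\to E$ be the corresponding block of $\Theta_u(\zeta)$, and set $g_\zeta=v_\zeta\delta_0$. The map $v_\zeta$ is a contraction and $v_\zeta\delta_m=\rho(Lm)g_\zeta$. Hence
\begin{equation}\label{bessel}
\sum_{m\in\Z^n}|\la f,\rho(Lm)g_\zeta\ra|^2\leq\|f\|^2,\qquad f\in L^2(\R^d).
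\end{equation}
By \eqref{tr} and \eqref{c1},
\[
\Av(1-\|g_\zeta\|^2)\leq(1-r^2)\dim G+\dim P'\lesssim4^{-k}.
\]
The operators $V(z)$ act in the same way on the two copies of $G$, so $\alpha_z\Theta_u=\Theta_{\alpha_zu}$. Moreover $V(z)\delta_0=\delta_0$. Thus \eqref{tr} and \eqref{c2} give
\[
\Av\|V(z)g_\zeta-g_\zeta\|^2=\Av\|\alpha_zv_\zeta-v_\zeta\|_2^2\leq2\Av\|\alpha_zv_\zeta-v_\zeta\|_1\leq2a(z).
\]
In view of \eqref{VE}, it follows that
\[
\Av Q(g_\zeta)\lesssim\int_0^1\frac{d\tau}{\tau\log^2(2/\tau)}<\infty.
\]
We can therefore choose $\zeta$ so that $g_k=g_\zeta$ satisfies
\[
Q(g_k)\leq C,\qquad 1-C4^{-k}\leq\|g_k\|^2\leq1.
\]

Finally, let $k\to\infty$. By \eqref{Qw}, a subsequence of $(g_k)$ converges in $L^2$ to a unit vector $g$, which satisfies \eqref{final} by Fatou's lemma. Inequality \eqref{bessel} passes to the limit, with $L_0$ in place of $L$. Taking $f=g$ in it, we see that $\cG(g,L_0\Z^{2d})$ is orthonormal. Its closed span is a module of dimension $1$ over $\cA_{\theta_{L_0}}$. By \eqref{dimE} the orthogonal complement has dimension $0$, so the system is complete.
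\end{proof}

\begin{remark}\rm
Theorem 1 follows at once from \eqref{final}. By the standard inclusions between modulation spaces \cite{book}, the same window belongs to $M^p_s$ for $2\leq p\leq\infty$ and $s<1/2$. By H\"older's inequality it belongs to $M^p_s$ for $1\leq p<2$ and $s<\frac12-2d(\frac1p-\frac12)$. In particular it lies in the unweighted space $M^p$ for all $p>4d/(2d+1)$.
\end{remark}

\section{The case of lattices close to $\Z^{2d}$: optimality}

For $s>1/2$, closed balls of $M^2_s$ are compact in $M^2_{1/2}$. The following observation therefore shows that the uniform bound in Theorem 1 fails for these exponents.

\begin{proposition}\label{sharp}
Let $d\geq2$ and let $\mathcal C$ be a compact subset of $M^2_{1/2}$. Every neighbourhood of the identity in $SL(2d,\R)$ contains a matrix $L$ such that $\cG(g,L\Z^{2d})$ is not an orthonormal basis for any $g\in\mathcal C$.
\end{proposition}
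\begin{proof}
Suppose the contrary, and put $A_g(w)=\la g,\pi(w)g\ra$. We have
\begin{equation}\label{dA}
\partial_{\eta_j}A_g(x,\eta)=-2\pi i\int t_j\,g(t)\overline{g(t-x)}\,\ee(-\eta\cdot t)\,dt,
\end{equation}
and there is a similar formula for $\partial_{x_j}A_g$ in terms of $\hat g$. So $g\mapsto A_g$ is continuous from $M^2_{1/2}$ into $C^1(\R^{2d})$, with the topology of locally uniform convergence. If $\cG(g,\Lambda)$ is an orthonormal basis, then $A_g$ vanishes on $\Lambda\setminus\{0\}$. By the Wexler--Raz relations \cite{GrK}, it also vanishes at the non-zero points of the adjoint lattice $\Lambda^\circ=\{w:\sigma(w,\Lambda)\subset\Z\}$.

Let $N$ be a matrix of trace zero with $\sigma(Nw,w')=\sigma(w,Nw')$. The adjoint lattice of $e^{\delta N}\Z^{2d}$ is then $e^{-\delta N}\Z^{2d}$. For small $\delta>0$ our assumption gives a unit vector $g_\delta\in\mathcal C$ with $A_{g_\delta}(e^{\pm\delta N}k)=0$ for all $k\in\Z^{2d}\setminus\{0\}$. We subtract these two equations, divide by $\delta$, and let $\delta\to0$ along a subsequence. We obtain $g\in\mathcal C$ such that $\cG(g,\Z^{2d})$ is orthonormal and
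\begin{equation}\label{null}
\nabla A_g(k)\cdot Nk=0,\qquad k\in\Z^{2d}.
\end{equation}

Let $p=e_1+\sqrt2e_2$ and $\omega=\sqrt2e_1-e_2$ in $\R^d$, and define
\[
N_0(x,\eta)=(0,x_1e_2-x_2e_1),\qquad N_1(x,\eta)=\big((\omega\cdot x)p,(p\cdot\eta)\omega\big).
\]
Both matrices have the properties required of $N$. We apply \eqref{null} to $N_0+\varepsilon N_1$, dividing by $\varepsilon$ when $N_0k=0$, and let $\varepsilon\to0$ along a subsequence. This gives $g\in\mathcal C$, with $\cG(g,\Z^{2d})$ orthonormal, such that for all $(l,m)\in\Z^{2d}$
\begin{align}
(l_1\partial_{\eta_2}-l_2\partial_{\eta_1})A_g(l,m)&=0,\label{n1}\\
(p\cdot m)\,\omega\cdot\nabla_\eta A_g(l,m)&=0\qquad\text{if }l_1=l_2=0.\label{n2}
\end{align}

The Zak transform $Zg(x,\xi)=\sum_{r\in\Z^d}g(x+r)\ee(r\cdot\xi)$ has modulus one almost everywhere on $[0,1)^d\times\T^d$. As a function of $\xi_1$, it belongs to $H^{1/2}(\T)$ for almost all values of the other variables. We recall that if a unimodular function in $H^{1/2}(\T)$ has Fourier coefficients $a_\nu$, then $\sum\nu|a_\nu|^2$ is an integer, namely its degree \cite{Brezis}. Taking for $a_\nu$ the coefficients of $Zg$ in the variable $\xi_1$, we obtain an integrable function
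\[
f_1(x,\xi)=\sum_{\nu\in\Z}(x_1+\nu)|a_\nu|^2\in x_1+\Z,
\]
which does not depend on $\xi_1$. By \eqref{dA}, for $l_1=0$ we have
\[
\iint f_1(x,\xi)\,\ee(-m\cdot x-l\cdot\xi)\,dx\,d\xi=-\frac1{2\pi i}\,\partial_{\eta_1}A_g(l,m).
\]
We define $f_2\in x_2+\Z$ in the same way, using the variable $\xi_2$.

By \eqref{n1}, neither $f_1$ nor $f_2$ depends on $(\xi_1,\xi_2)$. Since $p\cdot m\neq0$ unless $m_1=m_2=0$, \eqref{n2} shows that $\sqrt2f_1-f_2$ does not depend on $(x_1,x_2)$ either. But this function differs from $\sqrt2x_1-x_2$ by an element of the countable set $\sqrt2\,\Z+\Z$. After fixing the other variables, we find that $\sqrt2x_1-x_2$ takes countably many values on a subset of full measure of $[0,1)^2$. This is a contradiction.
\end{proof}

\end{document}
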